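\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\prb}[1]{\textup{\textsf{#1}}}
\newcommand{\Maxmin}{\prb{Maxmin 2-CSP Reconfiguration}}
\newcommand{\Gap}[3]{\prb{Gap$_{1,#1}$ $#2$-CSP$_{#3}$ Reconfiguration}}
\newcommand{\PSPACE}{\textup{\textbf{PSPACE}}}
\newcommand{\ini}{\mathsf{ini}}
\newcommand{\tar}{\mathsf{tar}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\reco}{\leftrightsquigarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{A Short Proof of Gap Amplification\\ for Reconfiguration Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

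\begin{document}
\maketitle

\begin{abstract}\noindent
\emph{Combinatorial reconfiguration} asks whether one solution of a problem can
be turned into another by small steps. In \Maxmin, we move between two
satisfying assignments, one variable at a time, and try to keep the fraction of
satisfied constraints high throughout. Ohsaka (SODA 2024) proved that, under the
\emph{Reconfiguration Inapproximability Hypothesis} (RIH), this problem is
\PSPACE-hard to approximate within a factor of $0.9942$, even on constant-degree
$(d,\lambda)$-expanders with arbitrarily small $\lambda/d$. Hirahara and Ohsaka
(2026) reached the optimal factor $\frac12+\gamma$ by direct product testing.

We give a short proof of Ohsaka's theorem. It starts from RIH itself, and the
only outside result it uses is the existence of explicit expanders. It also
yields the factor $\frac12+\gamma$, for every $\gamma>0$, while keeping constant
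degree and expansion. The analysis rests on one mixing inequality: the two ends
of an expander walk of random length are almost uncorrelated with the step from
which the walk was grown.
\end{abstract}

\section{Introduction}

\subsection{Background}

\emph{Combinatorial reconfiguration} concerns step-by-step transformations
between feasible solutions of a combinatorial problem. Deciding whether such a
transformation exists is often \PSPACE-complete. Ito, Demaine, Harvey,
Papadimitriou, Sideri, Uehara, and Uno~\cite{IDH11} asked whether it stays
\PSPACE-hard when the intermediate solutions need only be approximately feasible.

Ohsaka~\cite{Ohs23} derived a number of such hardness results from the
\emph{Reconfiguration Inapproximability Hypothesis} (RIH), an analogue of the PCP
theorem that has since been proved~\cite{HO24,GKMRW}. RIH promises a constant gap
but says nothing about its size. The main theorem of
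Ohsaka~\cite[Theorem~3.1]{Ohs24} makes the gap explicit: \Maxmin\ is \PSPACE-hard
with perfect completeness and soundness $0.9942$, even on constant-degree graphs
with arbitrarily good spectral expansion. Its proof applies the degree reduction
of~\cite{Ohs23} and then adapts the powering step of Dinur~\cite{Din07}, in the
version of Radhakrishnan~\cite{Rad06,RS07}.

Two later proofs lower the soundness with stronger tools. Gur, Minzer,
Weissenberg, and Zheng~\cite{GMWZ} obtain $0.9+\gamma$ from PCPs of proximity
built on high-dimensional expanders. Hirahara and Ohsaka~\cite{HO26} obtain
$\frac12+\gamma$, and more generally $2^{1-q}+\gamma$ for arity $q$, building on
the direct product testing theorems of~\cite{DG08,IKW12}. Soundness
$\frac12-\gamma$ admits a randomized polynomial-time algorithm~\cite{GKMRW}. The
threshold is therefore known, and we ask:
\begin{center}
\emph{How little is needed to amplify the gap of a reconfiguration problem?}
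\end{center}

\subsection{Our Results}

We show that explicit expanders and the Cauchy--Schwarz inequality are enough.

\begin{theorem}[informal; see Theorem~\ref{thm:main}]
Under RIH, for every $\gamma\in(0,\frac12)$, the $1$ vs.\ $\frac12+\gamma$ gap
version of \Maxmin\ over a constant-size alphabet is \PSPACE-hard, even on
constant-degree $(d,\lambda)$-expanders with $\lambda/d$ as small as desired.
\end{theorem}

\noindent
The case $\gamma=0.4942$ is exactly \cite[Theorem~3.1]{Ohs24}. The soundness
$\frac12+\gamma$ is due to~\cite{HO26}. Our contribution is the short proof,
which achieves this soundness together with constant degree and expansion.
Table~\ref{tab:summary} compares the proofs.

\begin{table}[t]
\centering\small
\begin{tabular}{llp{9.6cm}}
\toprule
 & soundness & ingredients \\
\midrule
\cite{Ohs24} & $0.9942$ & degree reduction of \cite{Ohs23}; powering over a
  squared alphabet; unbounded walks and their truncation; two moments of the
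  number of faulty steps \\
\cite{GMWZ} & $0.9+\gamma$ & PCPs of proximity from high-dimensional expanders \\
\cite{HO26} & $0.5+\gamma$ & regular instances from \cite{Ohs23}; direct product
  testing \\
this paper & $0.5+\gamma$ & explicit expanders; one mixing inequality
  (Lemma~\ref{lem:mix}) \\
\bottomrule
\end{tabular}
\caption{Proofs of \PSPACE-hardness of \Maxmin\ with an explicit gap.}
\label{tab:summary}
\end{table}

\subsection{Overview of Gap Amplification}

As in Dinur's powering step, each vertex holds an opinion on the value of every
vertex in a ball around it. We allow only opinions that satisfy all constraints
inside the ball, so the verifier has only to compare two balls. We depart
from~\cite{Ohs24} in three ways.

\begin{itemize}
\item \textbf{The verifier forgives one disagreement.}
Perfect completeness is then immediate, since consecutive assignments differ in
at most one vertex. Opinions remain ordinary symbols, so powering needs no
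squared alphabet and no consistency relation on it.

\item \textbf{The walk is grown from the middle.}
We pick a step $(v,w)$ and walk from $v$ to $x$ and from $w$ to $y$. The two
lengths are independent and uniform in a bounded range. By construction, $x$ and
$y$ are independent given $(v,w)$, and there is nothing to truncate.

\item \textbf{Only the middle step is examined.}
If the popularity vote violates the edge $\{v,w\}$, then $x$ and $y$ disagree on
that edge with probability at least $\frac12$. The mixing inequality says that
$(x,y)$ reveals almost nothing about $(v,w)$. So conditioning on a violated
middle edge barely changes the rejection probability, and the one forgiven vertex
is rarely $v$ or $w$. The verifier thus rejects with probability nearly
$\frac12$.
\end{itemize}

Powering needs a binary instance of bounded degree. We get one from RIH by a
single reduction that lowers the arity and the degree together
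(Lemma~\ref{lem:deg}).

\subsection{Additional Related Work}

Several of our ingredients come from earlier work, although we prove them here.
Opinions on balls, the popularity vote, and the superimposed expander are due to
Dinur~\cite{Din07}. The covariance bound inside Lemma~\ref{lem:mix} is the
standard one for expander walks. Random lengths that make the two ends
conditionally independent are due to Radhakrishnan~\cite{Rad06}. Jutla~\cite{Jut06}
also proposed a distribution for powering, and we claim no novelty for ours.
Bogdanov~\cite{Bog05} showed that powering cannot in general push the gap beyond
$\frac12$.

A tolerant agreement test for reconfiguration appears in~\cite{HO26}, in the
setting of direct products. The proof of RIH in~\cite{GKMRW} also lets copies of
an assignment differ in one coordinate. The interpolation in
Claim~\ref{clm:interpolate} is from~\cite{Ohs24}. Lemma~\ref{lem:deg} combines the
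constraint--variable construction of~\cite{FRS94}, with set-valued labels as in
\cite[Lemma~5.4]{Ohs24}, and the bipartite degree reduction of~\cite{MR10,DH13}.

\section{Preliminaries}

\paragraph{Notations.}
Graphs may have parallel edges and loops, and a loop counts twice toward the
degree and the diagonal of the adjacency matrix. We write $\psi|_S$ for the
restriction of a function $\psi$ to $S$, and $\mathbf 1$ for the all-ones vector.

\paragraph{Expander Graphs.}
A \emph{walk matrix} on a set $V$ is a symmetric nonnegative $V\times V$ matrix
$M$ whose rows sum to $1$. Let $\lambda(M)\le1$ be its operator norm on the
invariant subspace $\mathbf 1^\perp$. As an operator norm, $\lambda$ is convex and
submultiplicative. We say that $M$ has \emph{denominator} $D$ if $DM$ is an
integer matrix; each row then has at most $D$ nonzero entries.

The adjacency matrix of a $d$-regular graph is $dM$ for a walk matrix $M$, and
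the graph is a \emph{$(d,\lambda)$-expander} if $d\cdot\lambda(M)\le\lambda$. A
uniformly random edge, randomly oriented, goes from $x$ to $y$ with probability
$M(x,y)/|V|$.

\begin{fact}[Explicit expanders]\label{fact:exp}
For every $\mu>0$ there is an integer $D$ such that, for every $n\ge1$, an
$n\times n$ walk matrix $X$ with denominator $D$ and $\lambda(X)\le\mu$ can be
computed in time polynomial in $n$.
\end{fact}

\noindent
For example, for each even $d_0\ge4$ and all $n\ge n_0(d_0)$,
\cite[Theorem~1.3]{Alo21} constructs an $n$-vertex
$(d_0,2\sqrt{d_0})$-expander in deterministic polynomial time. Take $d_0$ large
and normalize. For $n<n_0$ let all entries be $1/n$, and set $D=d_0\cdot n_0!$.

\paragraph{Reconfiguration Problems on Constraint Systems.}
A \emph{$q$-ary constraint graph} $G=(V,E,\Sigma,\Pi)$ consists of a $q$-uniform
hypergraph $(V,E)$, a finite alphabet $\Sigma$, and constraints
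$\Pi=(\pi_e)_{e\in E}$ with $\pi_e\subseteq\Sigma^e$. An assignment
$\psi\colon V\to\Sigma$ \emph{satisfies} $e$ if $\psi|_e\in\pi_e$, and
$\val_G(\psi)$ is the fraction of hyperedges it satisfies. In a
\emph{reconfiguration sequence}, consecutive assignments differ in at most one
vertex. Let $\val_G(\psi^\ini\reco\psi^\tar)$ be the maximum, over such sequences
from $\psi^\ini$ to $\psi^\tar$, of the least value of an assignment in the
sequence.

In \Gap{s}{q}{W}, the input is a $q$-ary constraint graph $G$ with $|\Sigma|=W$
and two satisfying assignments $\psi^\ini,\psi^\tar$. It is a \textsc{yes}
instance if $\val_G(\psi^\ini\reco\psi^\tar)=1$ and a \textsc{no} instance if
$\val_G(\psi^\ini\reco\psi^\tar)<s$. RIH~\cite{Ohs23} states that this promise
problem is \PSPACE-hard for some constants $q$, $W$, and $s\in(0,1)$. A
\emph{gap-preserving reduction} is a deterministic polynomial-time map that sends
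\textsc{yes} instances to \textsc{yes} instances and \textsc{no} instances to
\textsc{no} instances.

Our reductions give each vertex $x$ its own nonempty label set $\Sigma_x$, of
size at most a constant $W'$. To pass to the common alphabet $\{1,\dots,W'\}$,
fix a surjection from it onto each $\Sigma_x$, together with a right inverse.
Read the constraints through the surjections, and lift the two given assignments
through the right inverses. Reconfiguration sequences then project and lift with
their values unchanged.

\section{Gap Amplification of \texorpdfstring{\Maxmin}{Maxmin 2-CSP Reconfiguration}}

\begin{theorem}\label{thm:main}
Assume RIH. For all $\rho\in(0,1)$ and $\gamma\in(0,\frac12)$, there are integers
$W$ and $d$ such that \Gap{\frac12+\gamma}{2}{W} is \PSPACE-hard on instances
whose underlying graph is a $(d,\rho d)$-expander.
\end{theorem}

\noindent
The proof composes the two reductions of Sections~\ref{sec:deg}
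and~\ref{sec:pow}.

\subsection{Degree Reduction}\label{sec:deg}

Call a graph \emph{$\Delta$-bounded} if it has no loops or parallel edges and all
its degrees lie between $1$ and $\Delta$.

\begin{lemma}\label{lem:deg}
For all $q$, $W$, and $\eps\in(0,1)$, there are $W'\ge2$, $\Delta$, and
$\eps'\in(0,1)$ and a gap-preserving reduction from \Gap{1-\eps}{q}{W} to
\Gap{1-\eps'}{2}{W'} on $\Delta$-bounded graphs.
\end{lemma}

\begin{proof}
Let $G=(V,E,\Sigma,\Pi)$ be the input, with isolated vertices deleted, and let
$E_v$ be the set of hyperedges containing $v$. Choose $\mu>0$ with
$q\mu^2W^2\le\eps/2$. Fact~\ref{fact:exp} gives a walk matrix $X_v$ on each
$E_v$ with denominator $D$ and $\lambda(X_v)\le\mu$. Define a bipartite
constraint graph $G'$ as follows.
\begin{description}
\item[Vertices:] Each $v\in V$ has a \emph{copy} $(v,f)$ for every $f\in E_v$,
labeled by a symbol of $\Sigma$. Each $e\in E$ is also a vertex, labeled by a
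\emph{box}: a nonempty product set $\prod_{v\in e}S_v$ contained in $\pi_e$.
\item[Edges:] For $e,f\in E_v$, join $e$ to $(v,f)$ if $X_v(e,f)>0$. This edge
requires the symbol of $(v,f)$ to lie in the side $S_v$ of the box of $e$.
\end{description}
Then $G'$ is $\Delta$-bounded for $\Delta=qD$, has at most $\Delta|E|$ edges, and
has at most $W'=2^{qW}$ labels per vertex. Encode a satisfying assignment $\psi$
by giving each copy of $v$ the symbol $\psi(v)$ and each $e$ the box
$\{\psi|_e\}$. The new initial and target assignments are the encodings of
$\psi^\ini$ and $\psi^\tar$.

\emph{Completeness.}
Let $\psi_1$ and $\psi_2$ be satisfying assignments that differ only at $v$.
Starting from the encoding of $\psi_1$, enlarge the side $S_v$ to
$\{\psi_1(v),\psi_2(v)\}$ at each $e\in E_v$. Next switch each copy of $v$ to
$\psi_2(v)$, and then shrink those sides to $\{\psi_2(v)\}$. We reach the
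encoding of $\psi_2$ without violating an edge.

\emph{Soundness.}
Decode an assignment for $G'$ by letting $\psi(v)$ be the most frequent symbol
among the copies of $v$, with ties broken in a fixed order. One step in $G'$
changes at most one decoded value. So if the input is a \textsc{no} instance,
every reconfiguration sequence between the two encodings contains an assignment
whose decoding $\psi$ violates more than $\eps|E|$ hyperedges. Fix it.

Say that $v$ \emph{misses} $e\in E_v$ if no copy of $v$ adjacent to $e$ has the
symbol $\psi(v)$. Let $g\in\{0,1\}^{E_v}$ indicate the copies of $v$ with that
symbol, and let $p\ge1/W$ be the mean of $g$. If $v$ misses $e$, then
$(X_vg)(e)=0$. Hence the number of hyperedges missed by $v$ is at most
\[
  p^{-2}\,\|X_v(g-p\mathbf 1)\|_2^2\le W^2\mu^2|E_v|.
\]
Since $\sum_v|E_v|\le q|E|$, at most $\eps|E|/2$ hyperedges are missed by some
vertex. Thus more than $\eps|E|/2$ hyperedges $e$ are violated by $\psi$ and not
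missed. Each such $e$ is incident to a violated edge of $G'$, for otherwise
$\psi|_e$ would lie in the box of $e$ and hence in $\pi_e$. So we can take
$\eps'=\eps/(2\Delta)$.
\end{proof}

\subsection{Powering}\label{sec:pow}

\begin{lemma}[Gap amplification lemma]\label{lem:pow}
For all $W\ge2$, $\Delta\ge1$, $\eps,\rho\in(0,1)$, and $\gamma\in(0,\frac12)$,
there are $W'$ and $d$ and a gap-preserving reduction from \Gap{1-\eps}{2}{W} on
$\Delta$-bounded graphs to \Gap{\frac12+\gamma}{2}{W'} on $(d,\rho d)$-expanders.
\end{lemma}

We prove this in the rest of the subsection. Let $(\psi^\ini,\psi^\tar;G)$ be the
input, with $G=(V,E,\Sigma,\Pi)$ and $n=|V|$. Put $\delta=\eps/(4\Delta)$, and fix
an integer $r$ large enough that
\begin{equation}\label{eq:param}
  \frac4r\le\rho
  \qquad\text{and}\qquad
  \eta:=\sqrt{\frac{18}{r}}\le\frac{\gamma\delta}{4}.
\end{equation}

\subsubsection{The Powered Constraint Graph}

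\paragraph{Verifier's Walk.}
Let $L$ be the walk matrix on $V$ whose off-diagonal entries are $1/\Delta$ on
the edges of $G$ and $0$ elsewhere. Fact~\ref{fact:exp} gives a walk matrix $X$ on
$V$ with $\lambda(X)\le\frac12$ and constant denominator $D_0$. Define the walk
matrices
\[
  A=\frac{L+X}{2},\qquad P=\frac1r\sum_{i=0}^{r-1}A^i,\qquad B=PAP.
\]
The matrix $A$ has denominator $D=2\Delta D_0$ and $\lambda(A)\le\frac34$.
Hence $B$ has denominator $r^2D^{2r-1}$, and
\[
  \lambda(B)\le\lambda(P)\le\frac1r\sum_{i\ge0}\Bigl(\frac34\Bigr)^i
  =\frac4r\le\rho.
\]
For $d=2r^2D^{2r-1}$, the entries of $dB$ are even integers, so $dB$ is the
adjacency matrix of a $(d,\rho d)$-expander on $V$. This is the underlying graph
of the output $G'$. Since $B=PAP$ and $P$ is symmetric, the following experiment
samples the ends $(x,y)$ of a uniformly random oriented edge of $G'$.
\begin{enumerate}
\item Choose $v\in V$ uniformly and $w\sim A(v,\cdot)$. Call $(v,w)$ the
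\emph{middle step}.
\item Choose $a,b\in\{0,\dots,r-1\}$ uniformly and independently.
\item Take $a$ steps of $A$ from $v$ to reach $x$. Independently, take $b$ steps
of $A$ from $w$ to reach $y$.
\end{enumerate}
Given $(v,w)$, the ends $x\sim P(v,\cdot)$ and $y\sim P(w,\cdot)$ are independent.

\paragraph{Proof Format and Verifier's Test.}
Let $N(x)$ be the set of vertices reachable from $x$ in at most $r$ steps of $A$.
It has at most $K=(D+1)^r$ elements. In the experiment, $v$ and $w$ always lie in
$N(x)\cap N(y)$.
\begin{description}
\item[Labels:] A label of $x$ is a function $N(x)\to\Sigma$ that satisfies every
edge of $G$ inside $N(x)$.
\item[Constraints:] An edge between $x$ and $y$ is satisfied if their labels
disagree on \emph{at most one} vertex of $N(x)\cap N(y)$.
\end{description}
Each vertex has at most $W'=W^K$ labels. We call an assignment $\psi'$ for $G'$ a
\emph{proof}, and write $\psi'(x)[v]$ for the value that the label of $x$ gives
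to $v$. Encode a satisfying assignment $\psi$ for $G$ as the proof
$x\mapsto\psi|_{N(x)}$, which satisfies $G'$. Let $\psi'^{\ini}$ and
$\psi'^{\tar}$ be the encodings of $\psi^\ini$ and $\psi^\tar$. The construction
takes polynomial time.

We may assume that\footnote{Smaller inputs are solved by exhaustive search and
mapped to a fixed instance. Since $4\mid d$, we can use the two-vertex
$(d,0)$-expander whose four adjacency entries are $d/2$, with equality
constraints. Reconfiguration from $(1,1)$ to $(1,1)$ has value $1$, and from
$(1,1)$ to $(2,2)$ has value $\frac12$.}
\begin{equation}\label{eq:n}
  n\ge\max\{K/\delta,\;2/\eta\}.
\end{equation}

\begin{lemma}[Completeness]\label{lem:complete}
If $\val_G(\psi^\ini\reco\psi^\tar)=1$, then
$\val_{G'}(\psi'^{\ini}\reco\psi'^{\tar})=1$.
\end{lemma}

\begin{proof}
Let $\psi_1$ and $\psi_2$ be satisfying assignments that differ in one vertex.
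Change the encoding of $\psi_1$ into that of $\psi_2$ one label at a time. Every
label along the way is a restriction of $\psi_1$ or $\psi_2$, so any two labels
disagree on at most one vertex.
\end{proof}

\subsubsection{Mixing, Popularity Vote, and Soundness Proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\val_G(\psi^\ini\reco\psi^\tar)<1-\eps$, then
$\val_{G'}(\psi'^{\ini}\reco\psi'^{\tar})<\frac12+\gamma$.
\end{lemma}

The main tool is a property of the verifier's walk alone.

\begin{lemma}[Mixing inequality]\label{lem:mix}
If an event $F$ depends only on the middle step $(v,w)$ and an event $H$ depends
only on the ends $(x,y)$, then
\[
  \Pr[F\cap H]\le\Pr[F]\,\Pr[H]+\eta\sqrt{\Pr[F]\,\Pr[H]}.
\]
\end{lemma}

\begin{proof}
Join the two walks and the middle step into one walk $x=z_0,z_1,\dots,z_\ell=y$
of length $\ell=a+b+1$. Because $A$ is symmetric, this walk has probability
$\frac1n\prod_{i=1}^{\ell}A(z_{i-1},z_i)$ given $(a,b)$. That expression depends
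on $(a,b)$ only through $\ell$. So, given $\ell$, the walk is stationary and is
independent of the position $a+1$ of the middle step. This position is uniform on
an interval $I_\ell$ of integers, and the length $\ell$ occurs with probability
$|I_\ell|/r^2$.

Regard $F$ as a set of pairs, and define
\[
  Z_i=\mathbf 1_F(z_{i-1},z_i)-\Pr[F],
  \qquad
  Z=\frac1{|I_\ell|}\sum_{i\in I_\ell}Z_i.
\]
The walk determines $H$. Averaging over the position of the middle step and then
applying Cauchy--Schwarz gives
\[
  \Pr[F\cap H]-\Pr[F]\,\Pr[H]
  =\E[Z_{a+1}\mathbf 1_H]
  =\E[Z\,\mathbf 1_H]
  \le\sqrt{\E[Z^2]\,\Pr[H]}.
\]

To bound $\E[Z^2]$, condition on $\ell$. Every step of the walk has the
distribution of $(v,w)$, so $\E[Z_i]=0$ and $\E[Z_i^2]\le\Pr[F]$. For $i<j$, put
$g(u)=\E[Z_i\mid z_i=u]$ and $h(u)=\E[Z_j\mid z_{j-1}=u]$. Under the uniform
measure on $V$, both functions have mean $0$ and, by Jensen's inequality, squared
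norm at most $\Pr[F]$. The Markov property gives
\[
  \E[Z_iZ_j]=\langle g,A^{j-i-1}h\rangle\le(3/4)^{j-i-1}\,\Pr[F].
\]
Thus $\sum_j\E[Z_iZ_j]\le(1+2\cdot4)\Pr[F]$ for each $i$, where $j$ ranges over
$I_\ell$, and so $\E[Z^2\mid\ell]\le9\,\Pr[F]/|I_\ell|$. Averaging over $\ell$,
\[
  \E[Z^2]\le\sum_{\ell=1}^{2r-1}\frac{|I_\ell|}{r^2}\cdot\frac{9\,\Pr[F]}{|I_\ell|}
  \le\frac{18}{r}\,\Pr[F]=\eta^2\,\Pr[F].\qedhere
\]
\end{proof}

The \emph{popularity vote} of a proof $\psi'$ is the assignment $\psi$ for $G$ in
which $\psi(v)$ is the most likely value of $\psi'(x)[v]$ for $x\sim P(v,\cdot)$.
Ties are broken in a fixed order. The votes of $\psi'^{\ini}$ and $\psi'^{\tar}$
are $\psi^\ini$ and $\psi^\tar$.

\begin{claim}\label{clm:interpolate}
If $\val_G(\psi^\ini\reco\psi^\tar)<1-\eps$, then every reconfiguration sequence
from $\psi'^{\ini}$ to $\psi'^{\tar}$ contains a proof whose vote violates at
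least $\eps n/4$ edges of $G$.
\end{claim}

\begin{proof}
Changing the label of $x$ affects the vote only on $N(x)$, so consecutive votes
differ in at most $K$ vertices. Changing these vertices one at a time gives a
reconfiguration sequence from $\psi^\ini$ to $\psi^\tar$. Some assignment in it
violates more than $\eps|E|\ge\eps n/2$ edges. It differs from one of the votes
in at most $K$ vertices. By~\eqref{eq:n}, that vote violates at least
$\eps n/2-K\Delta\ge\eps n/4$ edges.
\end{proof}

\begin{claim}\label{clm:half}
Suppose that the vote $\psi$ of a proof $\psi'$ violates $e=\{v,w\}\in E$. Given
that the middle step is $(v,w)$, we have $\psi'(x)|_e\ne\psi'(y)|_e$ with
probability at least $\frac12$.
\end{claim}

\begin{proof}
The restrictions $s=\psi'(x)|_e$ and $t=\psi'(y)|_e$ are independent random
elements of $\pi_e$. If no value of $s$ has probability above $\frac12$, then
$\Pr[s=t]\le\frac12$. Otherwise, let $\sigma\in\pi_e$ have
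$p:=\Pr[s=\sigma]>\frac12$. Then $\sigma(v)$ wins the vote at $v$. Since
$\psi|_e\notin\pi_e$, the value $\sigma(w)$ does not win the vote at $w$, so
$p':=\Pr[t=\sigma]\le\frac12$. Exactly one of $s$ and $t$ equals $\sigma$ with
probability
\[
  p(1-p')+(1-p)p'
  =\tfrac12+2\bigl(p-\tfrac12\bigr)\bigl(\tfrac12-p'\bigr)\ge\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Take any reconfiguration sequence from $\psi'^{\ini}$ to $\psi'^{\tar}$. Let
$\psi'$ be the proof given by Claim~\ref{clm:interpolate}, and let $\psi$ be its
vote. Consider these events, where $u$ ranges over $V$:
\begin{center}
\begin{tabular}{ll}
$F$:   & $\{v,w\}$ is an edge of $G$ violated by $\psi$;\\
$F_u$: & $u\in\{v,w\}$;\\
$H$:   & $\psi'(x)$ and $\psi'(y)$ disagree on two or more vertices;\\
$H_u$: & $\psi'(x)$ and $\psi'(y)$ disagree on $u$ and on no other vertex.
\end{tabular}
\end{center}
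By definition, $\val_{G'}(\psi')=1-\Pr[H]$. Each of the two orientations of an
edge of $G$ is the middle step with probability at least $1/(2\Delta n)$, so
$\Pr[F]\ge\eps/(4\Delta)=\delta$. Both $v$ and $w$ are uniform, so
$\Pr[F_u]\le2/n$. The events $H_u$ are disjoint, so $\sum_u\Pr[H_u]\le1$ and, by
Cauchy--Schwarz, $\sum_u\sqrt{\Pr[H_u]}\le\sqrt n$.

If the labels of $x$ and $y$ disagree on $v$ or on $w$, then either $H$ occurs or
$F_u\cap H_u$ occurs for some $u$. Claim~\ref{clm:half} and Lemma~\ref{lem:mix}
therefore give
\begin{align*}
  \tfrac12\,\Pr[F]
  &\le\Pr[F\cap H]+\sum_{u\in V}\Pr[F_u\cap H_u]\\
  &\le\Pr[F]\,\Pr[H]+\eta
     +\sum_{u\in V}\Bigl(\tfrac2n\,\Pr[H_u]+\eta\sqrt{\tfrac2n\,\Pr[H_u]}\Bigr)\\
  &\le\Pr[F]\,\Pr[H]+\eta+\tfrac2n+\sqrt2\,\eta\\
  &<\Pr[F]\,\Pr[H]+4\eta,
\end{align*}
where the last step uses~\eqref{eq:n}. Dividing by $\Pr[F]\ge\delta$ and
using~\eqref{eq:param}, we get $\Pr[H]>\frac12-\gamma$. Hence
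$\val_{G'}(\psi')<\frac12+\gamma$.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} prove Lemma~\ref{lem:pow}.

\subsection{Putting It Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By RIH, \Gap{1-\eps}{q}{W_0} is \PSPACE-hard for some constants $q$, $W_0$, and
$\eps$. Apply Lemma~\ref{lem:deg}, and then Lemma~\ref{lem:pow} with the given
$\rho$ and $\gamma$. The output has perfect completeness and soundness
$\frac12+\gamma$, and its underlying graph is a $(d,\rho d)$-expander. Its
alphabet size and degree depend only on $q$, $W_0$, $\eps$, $\rho$, and $\gamma$.
\end{proof}

\end{document}
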